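\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Veronese subrings and tight closure by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of Singh's criteria for a graded ring to have
F--rational, F--regular or F--pure Veronese subrings. The proofs work over
every field of prime characteristic, and use neither test elements nor strong
F--regularity.
\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative and Noetherian, of prime characteristic $p$. A
{\it graded ring}\/ $(R,m,K)$ is an $\mathbb N$--graded algebra of finite type
over an arbitrary field $R_0=K$, with $m=R_+$. Its Veronese subrings are the
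rings $R^{(n)}=\oplus_{i\ge0}R_{in}$.

The tight closure theory of Hochster and Huneke, \cite{HH1}, singles out the
classes of F--rational and F--regular rings. In \cite{Si}, Singh decided when
passing to a Veronese subring produces a ring in one of these classes. His
answer has two parts. First, a Cohen--Macaulay graded domain of dimension
$d\ge1$ which is F--rational away from $m$ has F--rational Veronese subrings
exactly when $[H^d_m(R)]_0=0$, and then $R^{(n)}$ is F--rational for all
$n\gg0$, \cite[Proposition 3.1]{Si}. Second, a normal ring generated in degree
one is F--regular, or F--pure, as soon as one of its Veronese subrings is,
\cite[Corollary 6.2]{Si}. We prove both parts, as Theorems \ref{rational} and
\ref{regular}.

In \cite{Si} these are short deductions from substantial theorems. The first
part rests on V\'elez's theorem on test elements, \cite{Ve}, which shows that
the tight closure of zero in $H^d_m(R)$ has finite length. Related later
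criteria, such as those of \cite[\S2]{QSS}, also use test elements. We obtain
the finite length from the observation that a generator of degree greater than
$\deg z$ plays no part in putting $z$ in a tight closure.

The second part rests on Watanabe's theorem on rings defined by
$\mathbb Q$--divisors, \cite{Wa}, and on the theorem of Lyubeznik and Smith
that weak and strong F--regularity agree for graded rings, \cite{LS}. For
F--finite rings there are now other approaches, through global F--regularity,
\cite{Sm2, SS}, and through cyclic covers, \cite[Theorem C]{CR}. These work
with Frobenius splittings, so they still need \cite{LS} to reach F--regularity
as it is defined by ideals. We work with the ideals themselves. If
$z\in(f_1,\dots,f_k)^*$ is an example of nontrivial tight closure, and $y$ is a
nonzerodivisor modulo $f_1$, then $yz\in(f_1,yf_2,\dots,yf_k)^*$ is another.
Choosing the degrees of such multipliers moves any homogeneous example into
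$R^{(n)}$.

The ingredients have a history. Comparing degrees in a tight closure relation
is a familiar technique, see \cite{Sm1}, and the use of a grading to control
the localization of tight closure goes back at least to \cite{LS}. The passage
from $I$ to $yI+(f_1)$ is the basic double link of liaison theory, \cite{LR},
and its effect is visible in one of Singh's computations, see Example
\ref{cubic}. The reduction to homogeneous ideals in Proposition \ref{homogenize}
is an explicit substitute for the usual appeal to Hochster's approximately
Gorenstein rings, \cite{Ho}; compare also \cite[\S4]{HH2}. Our contribution is
to show that these elementary devices suffice for the whole of both proofs.

\section{Preliminaries}

The letter $q$ denotes a power of $p$. A {\it form}\/ is a homogeneous element,
and $[a]_i$ is the component of $a$ in degree $i$.

\begin{defn}
Let $R$ be a domain and $Z\subseteq R^r$ a submodule, for instance an ideal.
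For $v\in R^r$ put $v^q=(v_1^q,\dots,v_r^q)$, and let $Z^{[q]}$ be generated by
the $w^q$ with $w\in Z$. The {\it tight closure}\/ $Z^*$ consists of those $v$
for which some $c\ne0$ satisfies $cv^q\in Z^{[q]}$ for all $q\gg0$. Requiring
$c=1$ defines the {\it Frobenius closure}\/ $Z^F$. Both are submodules.

The ring $R$ is {\it F--regular}\/ if all ideals in all its localizations are
tightly closed. It is {\it F--rational}\/ if its parameter ideals are tightly
closed; these are the ideals $(f_1,\dots,f_k)$ whose generators are part of a
system of parameters at every prime containing them. It is {\it F--pure}\/ if
the Frobenius map stays injective after tensoring with any module. It is enough
to test the modules $R^r/Z$, so this says that $Z^F=Z$ for all $r$ and all
$Z\subseteq R^r$.
\end{defn}

Membership in either closure persists under localization, and F--purity passes
to localizations.

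Now let $(R,m,K)$ be a graded domain of dimension $d\ge1$, and put
$H=H^d_m(R)$. This is a graded Artinian module, so it vanishes in large degrees
and the graded $K$--dual of any graded submodule is finitely generated, see
\cite[\S3.6]{BH}. Frobenius acts on $H$ by additive maps $\eta\mapsto\eta^q$
which multiply degrees by $q$. We write $0^*$ for the submodule of those $\eta$
for which some $c\neq0$ satisfies $c\eta^q=0$ for all $q\gg0$.

Suppose that $R$ is Cohen--Macaulay and that $f_1,\dots,f_d\in R$ is a system
of parameters for $R_m$. The standard description
$H=\varinjlim R_m/(f_1^t,\dots,f_d^t)$ gives an isomorphism
\begin{equation}\label{class}
R_m/(f_1,\dots,f_d)\ \xrightarrow{\ \cong\ }\ 0:_H(f_1,\dots,f_d),
\qquad z\mapsto[z/f_1\dotsm f_d],
\end{equation}
and $[z/f_1\dotsm f_d]^q=[z^q/f_1^q\dotsm f_d^q]$. If the $f_i$ are forms, we
may write $R$ for $R_m$, and \eqref{class} lowers degrees by $\sum\deg f_i$. If
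$z$ and the $f_i$ lie in $R^{(n)}$, the class comes from the top local
cohomology of $R^{(n)}$, which is $H^{(n)}=\oplus_{i\in\mathbb Z}[H]_{in}$, see
\cite[Theorem 3.1.1]{GW}.

Two routine facts will be used in both of the following sections.

\begin{lem}\label{basic}
Let $R$ be a graded domain and $S=R^{(n)}$.
\begin{enumerate}
\item The module $0^*$ is graded, and so are $I^*$ and $I^F$ for a homogeneous
ideal $I$. For a homogeneous element of $0^*$ or $I^*$, the multiplier $c$ may
be taken to be a form.
\item For an ideal $J$ of $S$ we have $JR\cap S=J$, $(JR)^*\cap S=J^*$ and
$(JR)^F\cap S=J^F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A relation $cz^q\in I^{[q]}$ remains true when $c$ and $z$ are replaced by
their components of least degree. Subtract that component from $z$ and repeat.
The argument for $0^*$ is the same.

(2) The projection $R\to S$ is $S$--linear, so $J^{[q]}R\cap S=J^{[q]}$ for all
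$q\geq1$. Since $R$ is integral over $S$, any $c\ne0$ has a nonzero multiple in
$S$.
\end{proof}

\section{F--rational Veronese subrings}

In this section $(R,m,K)$ is a Cohen--Macaulay graded domain of dimension
$d\ge1$, and $R_P$ is F--rational for every prime $P\ne m$. The last condition
holds when the singularity is isolated, since ideals of regular rings are
tightly closed, \cite{HH1}.

\begin{lem}\label{unmixed}
Let $I$ be an ideal of height $k$ generated by $k$ elements, and let
$z\in I^*\setminus I$. Then $m$ is a minimal prime of $I$, so that $k=d$, and
$z\notin IR_m$.
\end{lem}

\begin{proof}
There is an associated prime $P$ of $I$ with $z\notin IR_P$. By unmixedness,
$P$ is minimal over $I$ and has height $k$. Thus $IR_P$ is a parameter ideal
which is not tightly closed, and $P=m$.
\end{proof}

\begin{prop}\label{finite}
The module $0^*$ has finite length.
\end{prop}

\begin{proof}
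Suppose not, and let $W$ be its graded dual. The support of $W$ then contains a
homogeneous prime $P$ of height $d-1$. Choose a homogeneous system of parameters
$x_1,\dots,x_{d-1},y$ with $I=(x_1,\dots,x_{d-1})\subseteq P$. By Nakayama's
lemma $(W/IW)_P\neq0$, so $W/IW$ has infinite length, and so does its dual, the
annihilator of $I$ in $0^*$. Hence there is a nonzero homogeneous $\eta\in0^*$
with
$$
I\eta=0\qquad\text{and}\qquad\deg\eta<-\textstyle\sum_i\deg x_i .
$$
Replace $y$ by a power which kills $\eta$. By \eqref{class},
$\eta=[z/x_1\dotsm x_{d-1}y]$ for a form $z$ with $\deg z<\deg y$, and there is
a form $c\ne0$ such that
$$
cz^q\in I^{[q]}+(y^q)\qquad\text{for all }q\gg0.
$$
For large $q$ the degree of $y^q$ exceeds that of $cz^q$, so in fact
$cz^q\in I^{[q]}$. Thus $z\in I^*$. But $I^*=I$ by Lemma \ref{unmixed}, which
gives the contradiction $\eta=0$.
\end{proof}

\begin{thm}\label{rational}
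Let $(R,m,K)$ be a Cohen--Macaulay graded domain of dimension $d\ge1$ such that
$R_P$ is F--rational for all primes $P\neq m$. The following are equivalent:
\begin{enumerate}
\item $[H^d_m(R)]_0=0$.
\item $R^{(n)}$ is F--rational for all $n\gg0$.
\item $R^{(n)}$ is F--rational for some $n\ge1$.
\end{enumerate}
In particular, all three hold when $a(R)<0$, that is, when $H^d_m(R)$ lives in
negative degrees.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. The graded module $0^*$ lives in finitely many degrees,
all nonzero. Hence $0^*\cap H^{(n)}=0$ for all $n\gg0$. Fix such an $n$, let
$J=(f_1,\dots,f_k)$ be a parameter ideal of $S=R^{(n)}$, and suppose that
$z\in J^*\setminus J$. Then $z\in(JR)^*\setminus JR$. Also $JR$ has height $k$,
because contraction preserves heights of primes in an integral extension of
affine domains. By Lemma \ref{unmixed}, the $f_i$ are a system of parameters
for $R_m$ and $z\notin JR_m$. So $[z/f_1\dotsm f_d]$ is a nonzero element of
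$0^*\cap H^{(n)}$, a contradiction.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Let $\eta\in[H]_0$. Choose a homogeneous system of
parameters $f_1,\dots,f_d$ in $S=R^{(n)}$ which kills $\eta$, and put
$J=(f_1,\dots,f_d)S$. Then $\eta=[z/f_1\dotsm f_d]$ with $z$ a form of degree
$\sum\deg f_i$, so $z\in S$. Every $\eta^q$ has degree zero, so one nonzero form
of large degree kills them all. Therefore $z\in(JR)^*\cap S=J^*=J$, and
$\eta=0$.
\end{proof}

\section{F--regular and F--pure Veronese subrings}

Until Theorem \ref{regular}, $(R,m,K)$ is a normal graded domain of dimension at
least two which is generated in degree one. The words {\it closure}\/ and {\it
closed}\/ refer either to tight closure throughout, or to Frobenius closure
throughout. We start with a version of prime avoidance.

\begin{lem}\label{avoid}
Let $f\ne0$ be a form of positive degree. In every sufficiently large degree $N$
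there is a form which is a nonzerodivisor modulo $f$.
\end{lem}

\begin{proof}
The associated primes $P_1,\dots,P_s$ of $(f)$ are homogeneous, and of height one
by normality. So none contains $R_1$, and none contains another. Choose
$\ell_j\in R_1\setminus P_j$, and a form $a_j\notin P_j$ lying in all the other
$P_i$. Then $\sum_j a_j\ell_j^{N-\deg a_j}$ lies in no $P_i$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{move}
If all ideals of $R^{(n)}$ are closed, then all homogeneous ideals of $R$ are
closed.
\end{prop}

\begin{proof}
Call a list $(z;f_1,\dots,f_k)$ of nonzero forms {\it bad}\/ if $z$ lies in the
closure of $(f_1,\dots,f_k)R$ but not in that ideal. By Lemma \ref{basic} (1) we
must show that there are no bad lists.

Suppose that $(z;f_1,\dots,f_k)$ is bad, and let the form $y$ be a nonzerodivisor
modulo $f_1$. Then
$$
(yz;\ f_1,\ yf_2,\ \dots,\ yf_k)
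$$
is bad too. Indeed, the new ideal contains $y$ times the old one, so its closure
contains $yz$. If $yz=a_1f_1+y\sum_{i>1}a_if_i$, then
$z-\sum_{i>1}a_if_i\in(f_1)$ by the choice of $y$, which is false.

By Lemma \ref{avoid} we can take $\deg y\equiv\deg f_1-\deg z\pmod n$. This makes
the first of the differences $\deg f_i-\deg z$ divisible by $n$, and leaves the
others unchanged. Doing the same for $i=2,\dots,k$ gives a bad list whose degrees
are all congruent modulo $n$. Multiplying every entry by one suitable power of a
nonzero linear form gives a bad list with entries in $R^{(n)}$. By Lemma
\ref{basic} (2), an ideal of $R^{(n)}$ then fails to be closed.
\end{proof}

It remains to remove the homogeneity. The case $r=1$ of the following suffices
for F--regularity; we allow any $r$ for the sake of F--purity.

\begin{prop}\label{homogenize}
If all homogeneous ideals of $R$ are closed, then so is every submodule
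$Z\subseteq R^r$ which contains $m^tR^r$ for some $t\ge1$.
\end{prop}

\begin{proof}
Fix a nonzero form $y$ of degree $t$, and take $N\gg0$. For $0\le i<t$ and
$1\le j\le r$, Lemma \ref{avoid} provides a form $x_{ij}$, a nonzerodivisor
modulo $y$, such that $x_{ij}y^{i+tj}$ has degree $N-i$. Define an $R$--linear
map $\gamma\colon R^r\to R$ by
$$
\gamma(u)=\sum_{i,j}u_jx_{ij}y^{i+tj},\qquad\text{so that}\qquad
[\gamma(u)]_N=\sum_{i,j}[u_j]_i\,x_{ij}y^{i+tj}.
$$
If $[\gamma(u)]_N=0$, then $u\in m^tR^r$. For otherwise some $[u_j]_i$ in the sum
is nonzero. The exponents $i+tj$ are distinct, so the nonzero $[u_j]_i$ with the
least exponent is divisible by $y$, although its degree is less than $t$.

Let $I$ be the ideal generated by the homogeneous components of the elements of
$\gamma(Z)$. Every element of $[I]_N$ equals $[\gamma(w)]_N$ for some $w\in Z$,
since $b\,[\gamma(w)]_{N-\deg b}=[\gamma(bw)]_N$ for any form $b$.

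Now let $v$ lie in the closure of $Z$. A relation $cv^q=\sum a_lw_l^q$ gives
$c\gamma(v)^q=\sum a_l\gamma(w_l)^q$, so $\gamma(v)$ lies in the closure of $I$,
which is $I$. Hence $[\gamma(v)]_N=[\gamma(w)]_N$ for some $w\in Z$, and
$v-w\in m^tR^r\subseteq Z$.
\end{proof}

\begin{thm}\label{regular}
Let $(R,m,K)$ be a normal graded ring generated in degree one. If $R^{(n)}$ is
F--regular for some $n\ge1$, then $R$ is F--regular. If $R^{(n)}$ is F--pure for
some $n\geq1$, then $R$ is F--pure.
\end{thm}

\begin{proof}
The ring $R$ is a domain, being normal with $R_0$ a field. If $\dim R\le1$, then
$R$ is $K$ or $K[x]$, and is isomorphic to $R^{(n)}$. Assume that $\dim R\ge2$.
Closure relations persist under localization, and membership in a submodule is a
local question. So it suffices to show, for each prime $P$, that all submodules
of $R_P^r$ are closed. Here we use tight closure and $r=1$ for the first
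assertion, and Frobenius closure and all $r$ for the second.

If $P\ne m$, choose $x\in R_1\setminus P$ and put $A=[R_x]_0$. The rings
$$
R_x=A[x,x^{-1}]\qquad\text{and}\qquad (R^{(n)})_{x^n}=A[x^n,x^{-n}]
$$
are both Laurent polynomial rings over $A$. Thus $R_P$ is isomorphic to a
localization of $R^{(n)}$, and the hypothesis applies.

For $P=m$, let $Z\subseteq R^r$, and let $v\in R^r$ lie in the closure of $Z_m$.
We may take the multiplier $c$ in $R$. Put $Z_t=Z+m^tR^r$. Each module
$R^r/Z_t^{[q]}$ is killed by a power of $m$, and so is unchanged by localizing at
$m$. Hence $v$ lies in the closure of $Z_t$ over $R$. By Propositions \ref{move}
and \ref{homogenize}, $v\in Z_t$ for every $t$, and Krull's intersection theorem
gives $v\in Z_m$.
\end{proof}

\begin{ex}\label{cubic}
Let $R=K[X_0,\dots,X_3]/(X_0^3+\dots+X_3^3)$ in characteristic $2$. The list
$(x_0^2;x_1,x_2,x_3)$ is bad for Frobenius closure. Carry out the proof of
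Proposition \ref{move} with the multipliers $x_3^{n-1}$, $x_1^{n-1}$,
$x_2^{n-1}$ in turn, and finally multiply by $x_0$. The result is the bad list
$$
\bigl(x_0^3(x_1x_2x_3)^{n-1};\ \ x_0x_1^nx_2^{n-1},\ \ x_0x_2^nx_3^{n-1},\ \
x_0x_3^nx_1^{n-1}\bigr),
$$
whose entries lie in $R^{(n)}$. This is the relation by which
\cite[Example 6.3]{Si} confirms directly, in dimension three, that $R^{(n)}$ is
not F--pure.
\end{ex}

\end{document}
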